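\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
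\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[Mass of Gibbs measures]{Mass of Gibbs measures and periodic orbits on noncompact manifolds with pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pit and Schapira characterized the finiteness of a Gibbs measure of the geodesic flow by recurrence together with the convergence of a series over periodic orbits. We show that such series compute the total mass. When periodic orbits are ordered by the time they spend in a compact region, their weighted lengths add up to a linear function plus a bounded error, and the slope is the normalized mass. The same formula recovers infinite conservative Gibbs measures from periodic orbits. We also prove that a Gibbs measure is finite if and only if an analogue of Mertens' theorem holds, and that this criterion is optimal. None of these results assumes that the flow is mixing.
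\end{abstract}

\maketitle

\section*{Introduction}

On a compact negatively curved manifold, a H\"older function $F$ on the unit tangent bundle, or \emph{potential}, determines an invariant probability measure of the geodesic flow, its \emph{Gibbs measure}. The periodic orbits, weighted by $F$, are enough to reconstruct it. On a noncompact manifold, the construction of Paulin, Pollicott and Schapira \cite{PPS} still gives an invariant Radon measure $m_F$, but the total mass $\|m_F\|$ may be infinite. The mixing and counting theorems of \cite{Rob,PPS} depend on which case occurs.

The first finiteness criteria concern geometrically finite manifolds. They are due to Dal'bo, Otal and Peign\'e \cite{DOP} for $F=0$, and to Coud\`ene \cite{Cou} in general. Pit and Schapira \cite{PS} then treated all manifolds with pinched negative curvature, on the model of Sarig's classification for countable Markov shifts \cite{Sa99,Sa01}. Their main criterion says that $m_F$ is finite if and only if $F$ is recurrent and
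\begin{equation}\label{eq:PS}
S(N)=\sum_{p\,:\,1\le n_{\wt\W}(p)\le N} l(p)\,e^{\int_p(F-P(F))}<+\infty .
\end{equation}
Here $p$ runs over primitive periodic orbits, $l(p)$ is the length, $P(F)$ is the pressure, and $N$ is any integer above a threshold. The number $n_{\wt\W}(p)$ counts the lifts of $p$ that meet a given open relatively compact set $\wt\W$. (We keep $\wt\W$ fixed in the universal cover, as in \cite{GST}.)

Their companion criterion, stated in the fundamental group, was extended to Gromov hyperbolic spaces for $F=0$ in \cite[Theorem 4.16]{CDST}, and it needs no lower curvature bound \cite[Theorem 2.4]{ST}. Sufficient conditions for finiteness, in the same or in wider settings, appear in \cite{GST,Wen,CTW}. When $m_F$ is finite and the flow is mixing, Schapira and Tapie \cite{ST} obtained exact asymptotics for periodic orbits ordered by length.

These criteria come from comparisons up to multiplicative constants, so they do not give the value of the mass. The series \eqref{eq:PS} also requires recurrence as a separate input. The third criterion of \cite{PS} does not, but it assumes topological mixing. The purpose of this paper is to replace the criteria by asymptotic formulas which need neither hypothesis.

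Let $M=\Gamma\backslash\wt M$ be a complete orbifold with pinched negative curvature, with $\Gamma$ nonelementary. Let $\Omega\subset T^1M$ be the nonwandering set of the geodesic flow $(g^t)$. Throughout, $\W\subset T^1M$ is an arbitrary open relatively compact set meeting $\Omega$, and $\cP'_\W$ is the set of primitive periodic orbits meeting $\W$. Potentials are H\"older continuous with $P(F)<+\infty$, and we put
\[ w(p)=e^{\int_p(F-P(F))}. \]

\begin{defi}[Recurrence]
The potential $F$ is \emph{recurrent} if the Poincar\'e series $\sum_{\gamma\in\Gamma}e^{\int_x^{\gamma x}(\wt F-P(F))}$ diverges, or equivalently if $m_F$ is ergodic and conservative.
\end{defi}

\begin{defi}[Clock]
A \emph{clock} is a nonnegative H\"older function $\varphi$ on $T^1M$ which has compact support and is not identically zero on $\Omega$.
\end{defi}

The integral $\int_p\varphi$ is a regularized number of returns. For a H\"older function $\psi\ge0$, possibly unbounded, we set
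\[ S_\psi(N)=\sum_{p\in\cP'_\W,\ \int_p\varphi\le N} w(p)\int_p\psi . \]
Thus $S_1$ is the analogue of \eqref{eq:PS}. Our main result is the following.

\begin{theo}[Kac formula for periodic orbits]\label{thm:kac}
Let $\varphi$ be a clock. There is $N_0$, depending only on $M$, $\W$ and $\varphi$, such that the following holds for every potential $F$ and every H\"older function $\psi\ge0$.
\begin{enumerate}
\item[$(i)$] If $F$ is recurrent and $\int\psi\,dm_F<+\infty$, then
\[ S_\psi(N)=N\,\frac{\int\psi\,dm_F}{\int\varphi\,dm_F}+O(1)\qquad(N\ge0). \]
\item[$(ii)$] If $F$ is recurrent and $\int\psi\,dm_F=+\infty$, then $S_\psi(N_0)=+\infty$.
\item[$(iii)$] If $F$ is not recurrent, then either $S_\psi$ is bounded or $S_\psi(N_0)=+\infty$.
\end{enumerate}
In particular, $m_F$ is finite if and only if $S_1$ is finite-valued and unbounded, and then
\[ \sum_{p\in\cP'_\W,\ \int_p\varphi\le N} l(p)\,e^{\int_p(F-P(F))}=N\,\frac{\|m_F\|}{\int\varphi\,dm_F}+O(1). \]
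\end{theo}

The error term cannot be improved in general (Section \ref{sec:appl}). Let $\cL_p$ denote length measure on $p$. Applied to compactly supported $\psi$, assertion $(i)$ shows that
\[ \frac1N\sum_{p\in\cP'_\W,\ \int_p\varphi\le N}w(p)\,\cL_p\longrightarrow\frac{m_F}{\int\varphi\,dm_F} \]
vaguely for every recurrent $F$, even when $m_F$ is infinite.

Theorem \ref{thm:kac} contains the main criterion of \cite{PS} and gives the growth rate of its series. Write $\wt m_F=J_F\otimes dt$, where $J_F$ is a measure on the space of oriented geodesics of $\wt M$. If $\Gamma$ has torsion, count each lift in $n_{\wt\W}(p)$ as many times as the order of its pointwise stabilizer.

\begin{coro}\label{cor:PS}
Let $\wt\W\subset T^1\wt M$ be open, relatively compact and meet $\wt\Omega$, and let $\cG$ be the set of geodesics whose orbits meet it. Then $m_F$ is finite if and only if the function $S$ of \eqref{eq:PS} is finite-valued and unbounded. In that case
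\[ \frac{\|m_F\|}{J_F(\overline\cG)}\le\liminf_{N\to\infty}\frac{S(N)}N\le\limsup_{N\to\infty}\frac{S(N)}N\le\frac{\|m_F\|}{J_F(\cG)} . \]
If $F$ is recurrent and $m_F$ is infinite, then $S(N)=+\infty$ above a threshold that depends only on $M$ and $\wt\W$.
\end{coro}

Sarig's symbolic criterion involves first returns only, which corresponds to $N=1$. This can be achieved for the geodesic flow, provided that the reference set is suitably chosen.

\begin{theo}[First return criterion]\label{thm:one}
Every open subset of $T^1M$ meeting $\Omega$ contains a local cross-section $R$ of the flow on $\Omega$ with the following properties.
\begin{enumerate}
\item[$(i)$] On the points of $R$ that return infinitely often in the past and in the future, the first return map is conjugate to a full shift over a countable alphabet.
\item[$(ii)$] For every potential $F$, the measure $m_F$ is finite if and only if $F$ is recurrent and $\sum l(p)w(p)<+\infty$, the sum being over the primitive periodic orbits that meet $R$ exactly once.
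\end{enumerate}
\end{theo}

Our last criterion does not count returns at all. It is stated in terms of
\[ \Theta(T)=\sum_{p\in\cP'_\W,\ l(p)\le T}w(p),\qquad \W_T=\bigcup_{0\le t\le T}g^{-t}\W . \]

\begin{theo}[Mertens criterion]\label{thm:mertens}
For every potential $F$, the difference $\Theta(T)-\log T$ has a limit in $[-\infty,+\infty[$ as $T\to+\infty$. This limit is finite if and only if $m_F$ is finite. Moreover, for $x\in\wt M$ and $T\ge1$,
\begin{enumerate}
\item[$(i)$] $\displaystyle\Theta(T)=\log\sum_{d(x,\gamma x)\le T}e^{\int_x^{\gamma x}(\wt F-P(F))}+O(1)$;
\item[$(ii)$] if $F$ is recurrent, $\Theta(T)=\log T-\log m_F(\W_T)+O(1)$.
\end{enumerate}
\end{theo}

By $(i)$, $F$ is recurrent if and only if $\sum_{p\in\cP'_\W}w(p)=+\infty$. The number of returns can therefore be removed from the ergodicity criterion \cite[Theorem 1]{PS}. By contrast, no estimate with an unbounded error can detect finiteness.

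\begin{theo}[Optimality]\label{thm:opt}
Let $M$ be a hyperbolic surface of finite area with one cusp, and let $\epsilon(T)$ be any function tending to $+\infty$. There is a bounded Lipschitz recurrent potential with infinite Gibbs measure such that $\Theta(T)\ge\log T-\epsilon(T)$ for all large $T$.
\end{theo}

Several ideas are borrowed. Mertens' theorem for Axiom A flows is due to Sharp \cite{Sha}, and the use of time changes in orbit counting goes back to Parry \cite{Par}. The models for Theorem \ref{thm:mertens} are the harmonic renewal measures of \cite{GOT} and the local zeta functions of Markov chains \cite{GS}. Vidotto \cite{Vid} studied counting for certain Schottky groups with infinite Bowen--Margulis measure. Our cross-section adapts the nice sets of Rivera-Letelier \cite{RL} and is a base for a tower in the sense of Young \cite{You}. Markov codings exist for compact locally CAT$(-1)$ spaces \cite{CLT} and for tame flows on manifolds with positive injectivity radius \cite{BCLLY}. Here we need one that imposes no condition at infinity and also accounts for infinite measures.

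Section \ref{sec:prelim} collects background. The cross-section is built in Section \ref{sec:markov}. Section \ref{sec:induced} studies the induced potential and proves Theorem \ref{thm:one}. Theorem \ref{thm:kac} and Corollary \ref{cor:PS} are proved in Section \ref{sec:kac}, and Theorem \ref{thm:mertens} in Section \ref{sec:mertens}. Section \ref{sec:appl} contains an application to length spectra and the proof of Theorem \ref{thm:opt}.

\section{Preliminaries}\label{sec:prelim}

We write $A\asymp B$ when $C^{-1}B\le A\le CB$, allowing both sides to be infinite. The constant $C$ may change from line to line.

\subsection{Geodesic flow in negative curvature}

After rescaling, the curvature of the Hadamard manifold $\wt M$ is at most $-1$. Let $\pi$ be the foot point map and $\Lambda$ the limit set. The lift $\wt\Omega$ of $\Omega$ consists of the vectors $v$ whose endpoints $v^\pm$ lie in $\Lambda$.

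We use the following classical facts. The set $\Lambda$ is perfect and $\Gamma$ acts minimally on it. The pairs of fixed points of hyperbolic elements are dense in $\Lambda^2$, and the flow is topologically transitive on $\Omega$. If $\gamma_no\to\eta$ and $\gamma_n^{-1}o\to\xi$, then $\gamma_n\to\eta$ locally uniformly on $\Lambda\setminus\{\xi\}$.

Let $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$. The visual distance $d_o(\xi,\eta)=e^{-(\xi|\eta)_o}$ of Bourdon \cite{Bou} is at most $1$, and equals $1$ when $o$ lies on the geodesic $(\xi\eta)$. It satisfies
\begin{equation}\label{eq:mean}
d_o(\gamma\xi,\gamma\eta)^2=|\gamma'(\xi)|\,|\gamma'(\eta)|\,d_o(\xi,\eta)^2,\qquad\text{where }|\gamma'(\xi)|=e^{\beta_\xi(o,\gamma^{-1}o)}.
\end{equation}
We also need two consequences of the CAT$(-1)$ inequality.
\begin{enumerate}
\item[(H1)] If the corresponding ends of two segments, or the origins of two asymptotic rays, are at distance at most $D$, then each lies in the closed $D$-neighbourhood of the other. A point of one segment at distance at least $t$ from both of its ends is at distance at most $C_De^{-t}$ from the other segment.
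\item[(H2)] If two rays from $x$ meet $\overline B(y,D)$, their endpoints are at $d_x$-distance at most $e^{2D-d(x,y)}$.
\end{enumerate}

An isometry fixing three boundary points fixes pointwise the geodesics that join them. Hence the kernel $\Gamma_0$ of the action on $\Lambda$ is finite and acts trivially on $\wt\Omega$.

\begin{lemm}\label{lem:fix}
If $\gamma\notin\Gamma_0$, its fixed point set in $\Lambda$ has empty interior.
\end{lemm}

\begin{proof}
Suppose that $\gamma$ fixes a nonempty open set $U\subset\Lambda$ pointwise. Let $\alpha$ be hyperbolic with both fixed points in $U$. The elements $\alpha^{-n}\gamma\alpha^n$ fix the axis of $\alpha$ pointwise, so they take finitely many values. A value taken for infinitely many $n\ge0$ fixes the corresponding sets $\alpha^{-n}U$. These cover $\Lambda$, so a conjugate of $\gamma$ lies in $\Gamma_0$, and so does $\gamma$.
\end{proof}

Our base point $o$ will lie in $\pi(\wt\Omega)$, and group elements will only matter through their action on $\wt\Omega$ and on $\Gamma o$. We therefore write $\Gamma$ for $\Gamma/\Gamma_0$ from now on. This divides the Poincar\'e series by a constant.

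\subsection{Thermodynamical formalism}

As in \cite{PPS}, a function $G$ on $T^1M$ is H\"older if its lift satisfies $|\wt G(v)-\wt G(v')|\le C\,d(v,v')^\kappa$ whenever $d(v,v')\le1$. We write
\[ |\gamma|=d(o,\gamma o),\qquad G(\gamma)=\int_o^{\gamma o}\wt G . \]
The following is a consequence of \cite[Lemma 3.2]{PPS}.

\begin{lemm}\label{lem:holder}
Let $G$ be H\"older and $D>0$. There are $C,\kappa>0$ such that, for all $\alpha,\gamma\in\Gamma$, all $x,x'\in\overline B(\alpha o,D)$ and all $y,y'\in\overline B(\gamma o,D)$,
\[ \Big|\int_x^y\wt G-\int_{x'}^{y'}\wt G\Big|\le C\big(d(x,x')+d(y,y')\big)^\kappa . \]
\end{lemm}

In particular, multiplying $\gamma$ on either side by elements of a fixed finite set changes $G(\gamma)$ by a bounded amount.

The pressure $P(F)$ is the critical exponent of $\sum_\gamma e^{F(\gamma)-s|\gamma|}$. Adding a constant to $F$ changes neither $m_F$ nor $w(p)$. So we assume that $P(F)=0$, and we put $w(\gamma)=e^{F(\gamma)}$. We use three facts from \cite{PPS}.
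\begin{enumerate}
\item[(G1)] The measure $m_F$ is induced by $\wt m_F=J_F\otimes dt$. The measure $J_F$ on pairs of distinct boundary points is $\Gamma$-invariant. It has a continuous positive density with respect to $\mu^-\otimes\mu^+$, where $\mu^\pm$ are finite measures with support $\Lambda$ (Chapter 3).
\item[(G2)] For each $D$, the shadow of $B(\gamma o,D)$ seen from $o$ has $\mu^+$-measure at most $C_D\,w(\gamma)$ (Mohsen's shadow lemma, Lemma 3.10).
\item[(G3)] If $F$ is recurrent, $m_F$ is ergodic and conservative. Otherwise it is totally dissipative, hence infinite (Theorem 5.4).
\end{enumerate}

\subsection{Periodic points of a full shift}

Let $\cA$ be a countable set with at least two elements, and let $\sigma$ be the shift of $\cA^\Z$. We write $f_n=\sum_{i<n}f\circ\sigma^i$. For $L>0$ and $0<\theta<1$, let $\cH(L,\theta)$ be the set of functions $f$ such that $|f(x)-f(y)|\le L\theta^n$ whenever $n\ge0$ and $x_i=y_i$ for all $|i|\le n$. Such an $f$ is \emph{summable} if $\sum_{a\in\cA}\sup_{[a]}e^f<+\infty$.

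The next statement is essentially classical. We give the argument because we need the constants to be uniform.

\begin{prop}\label{prop:shift}
There are $C$ and $\vartheta<1$, depending only on $L$ and $\theta$, with the following property. For each summable $f\in\cH(L,\theta)$ there are $\lambda_f>0$ and an ergodic invariant probability measure $\nu_f$ such that:
\begin{enumerate}
\item[$(a)$] $C^{-1}\le\nu_f[x_0\dots x_{n-1}]\,\lambda_f^ne^{-f_n(x)}\le C$ for all $x$ and $n\ge1$;
\item[$(b)$] if $\chi\in\cH(L,\theta)$ is $\nu_f$-integrable, then
\[ \Big|\lambda_f^{-n}\sum_{\sigma^nx=x}\chi(x)e^{f_n(x)}-\nu_f(\chi)\Big|\le C\vartheta^n\big(1+\nu_f(|\chi|)\big); \]
\item[$(c)$] for some $\vartheta_f<1$, we have $e^{f_n(x)}\le(\vartheta_f\lambda_f)^n$ whenever $\sigma^nx=x$;
\item[$(d)$] if $\chi\in\cH(L,\theta)$ and $f+\varepsilon|\chi|$ is summable for some $\varepsilon>0$, then $u\mapsto\lambda_{f-u\chi}$ extends holomorphically near $0$, with derivative $-\lambda_f\nu_f(\chi)$ at $0$.
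\end{enumerate}
\end{prop}

\begin{proof}
Sinai's lemma \cite[Lemma 1.6]{Bow}, whose proof does not use finiteness of the alphabet, allows us to subtract bounded coboundaries so that $f$ and $\chi$ depend only on nonnegative coordinates. The operation is linear, it replaces $\theta$ by $\sqrt\theta$, and its constants depend only on $L$ and $\theta$. It does not affect the assertions. So we work on $\cA^\N$, with the distance $d(x,y)=\theta^{\min\{i:\,x_i\ne y_i\}}$.

Let $\cL_fh(x)=\sum_ae^{f(ax)}h(ax)$. By the Ruelle--Perron--Frobenius theorem for full shifts \cite{MU,Sa03}, there is $\lambda_f>0$ such that $\lambda_f^{-n}\cL_f^n1$ converges to a positive eigenfunction $h_f$. The normalized operator $\cL h=\cL_f(h_fh)/(\lambda_fh_f)$ preserves an ergodic invariant probability measure $\nu=\nu_f$.

The functions $\log\cL_f^n1$ have a Lipschitz constant that depends only on $L$ and $\theta$, hence so does $\log h_f$. Thus $\cL^nh(x)=\sum_{\omega\in\cA^n}J_\omega(x)h(\omega x)$, where $J_\omega(x)=\lambda_f^{-n}e^{f_n(\omega x)}h_f(\omega x)/h_f(x)$ satisfies
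\[ \sum_{\omega\in\cA^n}J_\omega=1,\qquad J_\omega(x)\le e^{C_1d(x,y)}J_\omega(y),\qquad\nu[\omega]=\int J_\omega\,d\nu , \]
with $C_1=C_1(L,\theta)$. This gives $(a)$. Since there are at least two letters, $\sup_{a,x}J_a(x)<1$, which gives $(c)$.

The total variation distance between $(J_\omega(x))_\omega$ and $(J_\omega(y))_\omega$ is at most $1-e^{-C_1d(x,y)}$. Therefore
\[ \Lip(\cL^nh)\le C_1\osc h+\theta^n\Lip h,\qquad\osc(\cL^nh)\le(1-e^{-C_1})\osc h+\theta^n\Lip h . \]
It follows that a power of $\cL$ strictly contracts the seminorm $\osc+\frac{e^{-C_1}}{2C_1}\Lip$. The power and the rate depend only on $L$ and $\theta$. So $\cL$ has a spectral gap on Lipschitz functions, and $|\cL^nh-\nu(h)|\le C\vartheta_0^n\Lip h$ with uniform $C$ and $\vartheta_0<1$.

For $(b)$, let $k=\lceil n/2\rceil$ and choose $z_\omega\in[\omega]$ for each $\omega\in\cA^k$. If $x$ is the periodic point with period word $\omega\omega'$ of length $n$, then
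\[ \lambda_f^{-n}e^{f_n(x)}=J_{\omega\omega'}(x)=J_{\omega\omega'}(z_\omega)(1+O(\theta^k)),\qquad\chi(x)=\chi(z_\omega)+O(\theta^k). \]
Since $\Lip J_\omega\le C\nu[\omega]$, we have
\[ \sum_{\omega'}J_{\omega\omega'}(z_\omega)=\cL^{n-k}J_\omega(z_\omega)=\nu[\omega](1+O(\vartheta_0^{n-k})). \]
Summing over $\omega$ proves $(b)$.

Finally, under the hypothesis of $(d)$, the operators $\cL_{f-u\chi}$ depend holomorphically on $u$ for $|u|<\varepsilon$, as bounded operators on Lipschitz functions. So $(d)$ follows from the spectral gap and the perturbation theory of a simple isolated eigenvalue \cite[Chapter VII]{Kat}.
\end{proof}

\subsection{A Tauberian lemma}

The following is a finite form of Ingham's theorem, see \cite[Chapter III]{Kor}.

\begin{lemm}\label{lem:tauber}
Let $\mu$ be a positive measure on $[0,+\infty[$ whose Laplace transform $\wh\mu(u)$ converges for $u>0$. If $H(u)=\wh\mu(u)-c/u$ extends holomorphically near $0$, then $\mu[0,N]=cN+O(1)$.
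\end{lemm}

\begin{proof}
Take a Schwartz function $k\ge0$ with $\int k=1$ and $k(0)>0$, whose Fourier transform $\wh k$ is supported in a small enough interval around $0$. For $s>0$,
\[ \int_{[0,\infty[}k(t-x)e^{-sx}\,(d\mu(x)-c\,dx)=\frac1{2\pi}\int\wh k(y)H(s+iy)e^{iyt}\,dy . \]
Letting $s\to0$, we see that $t\mapsto\int_{[0,\infty[}k(t-x)(d\mu(x)-c\,dx)$ is a Schwartz function. Hence $k*\mu$ is bounded, and so is $\mu[t,t+1]$.

Integrating over $t\le N$ gives $\int_{[0,\infty[}K(N-x)(d\mu(x)-c\,dx)=O(1)$, where $K(t)=\int_{-\infty}^tk$. Replacing $K(N-x)$ by $\mathbf 1_{x\le N}$ costs $O(1)$, because the difference decays rapidly in $|N-x|$.
\end{proof}

\section{A cross-section with full returns}\label{sec:markov}

In this section we fix an open set $\cO\subset T^1M$ meeting $\Omega$, and we build the cross-section of Theorem \ref{thm:one} inside it. No potential is involved.

\subsection{Small boxes}

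By Lemma \ref{lem:fix} and Baire's theorem, there is $v_0\in\wt\Omega$ above $\cO$ whose endpoints $\xi^\pm$ are not both fixed by any $\gamma\ne\id$. We take $o=\pi(v_0)$, so that $d_o(\xi^-,\xi^+)=1$.

For disjoint sets $U^\pm\subset\Lambda$, let $R(U^-,U^+)$ be the set of vectors $v$ with $v^\pm\in U^\pm$ that are based at the point of their geodesic closest to $o$. An orbit meets $\gamma R(U^-,U^+)$ exactly when its endpoints lie in $\gamma U^-$ and $\gamma U^+$, and it then meets this set once.

Let $B_j^\pm$ be the open ball of $(\Lambda,d_o)$ with centre $\xi^\pm$ and radius $j\rho$, and let $R_4=R(B_4^-,B_4^+)$. We fix $\rho\le1/16$ so small that $R_4$ lies above $\cO$, that $\pi(R_4)\subset B(o,1)$, and that
\begin{equation}\label{eq:ten}
v\in R_4,\quad g^tv\in\gamma R_4,\quad|t|<10\quad\Longrightarrow\quad\gamma=\id\ \text{ and }\ t=0 .
\end{equation}
This is possible because $R_4$ shrinks to $v_0$ as $\rho\to0$. Indeed, if \eqref{eq:ten} failed for arbitrarily small $\rho$, properness of the action would give $\gamma\ne\id$ and $t$ with $g^tv_0=\gamma v_0$.

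\begin{lemm}\label{lem:contract}
Suppose that $v\in R_4$ and $g^tv\in\gamma R_4$ with $t>0$. Then $|\gamma'|\le1/10$ on $B_4^+$ and $|(\gamma^{-1})'|\le1/10$ on $B_4^-$. In particular $\gamma$ and $\gamma^{-1}$ are $1/10$-Lipschitz on these balls, and $\gamma B_4^+$ and $\gamma^{-1}B_4^-$ have diameter less than $\rho$.
\end{lemm}

\begin{proof}
The balls $B_4^\pm$ are at distance at least $1/2$ from each other. By \eqref{eq:mean}, $|\alpha'(\zeta)|\,|\alpha'(\zeta')|\le4$ for all $\alpha\in\Gamma$, $\zeta\in B_4^-$ and $\zeta'\in B_4^+$. Now $v^+\in B_4^+$ and $\gamma^{-1}v^-\in B_4^-$, and
\[ |(\gamma^{-1})'(v^+)|=e^{\beta_{v^+}(o,\gamma o)}\ge e^{t-2},\qquad|\gamma'(\gamma^{-1}v^-)|=e^{\beta_{v^-}(\gamma o,o)}\ge e^{t-2}. \]
Since $t\ge10$ by \eqref{eq:ten}, both derivatives in the statement are at most $4e^{-8}$.
\end{proof}

\subsection{The Markov property}

\begin{prop}\label{prop:markov}
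There are open subsets $U^\pm$ of $\Lambda$ with $B_1^\pm\subset U^\pm\subset B_2^\pm$ such that $R=R(U^-,U^+)$ has the following property. If $v\in R$ and $g^tv\in\gamma R$ with $t>0$, then
\begin{equation}\label{eq:markov}
\gamma B_3^+\subset U^+\qquad\text{and}\qquad\gamma^{-1}B_3^-\subset U^- .
\end{equation}
\end{prop}

\begin{proof}
Let $\hgt(\gamma)=\beta_{\xi^-}(\gamma o,o)$, and let $\Gamma^+$ be the set of $\gamma$ such that $\gamma^{-1}\xi^-\in B_4^-$ and $\hgt(\gamma)\ge0$. It contains $\id$. Put
\[ \Delta_\id=B_1^+,\quad\Delta'_\id=B_2^+,\qquad\Delta_\gamma=\gamma B_3^+,\quad\Delta'_\gamma=\gamma B_4^+\quad(\gamma\ne\id). \]
We make $\Gamma^+$ into a graph by joining $\alpha$ and $\gamma$ when $\Delta_\alpha$ meets $\Delta_\gamma$.

\emph{Step 1. If $\alpha\ne\gamma$ lie in $\Gamma^+$, if $\hgt(\alpha)\le\hgt(\gamma)$ and if $\gamma B_4^+$ meets $\Delta_\alpha$, then $\gamma B_4^+\subset\Delta'_\alpha$.}

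Take $\eta$ in the intersection. The orbit from $\xi^-$ to $\eta$ meets $\alpha R_4$ at some time $t_0$ and $\gamma R_4$ at some time $t_0+t$. We have $t\ge\hgt(\gamma)-\hgt(\alpha)-2\ge-2$, so $t\ge10$ by \eqref{eq:ten}. By Lemma \ref{lem:contract}, $\alpha^{-1}\gamma B_4^+$ has diameter less than $\rho$. It meets $\alpha^{-1}\Delta_\alpha$, so it is contained in $\alpha^{-1}\Delta'_\alpha$.

\emph{Step 2. If $\cC\subset\Gamma^+$ is finite and connected, and $\alpha\in\cC$ has minimal height, then $\bigcup_{\gamma\in\cC}\Delta_\gamma\subset\Delta'_\alpha$.}

We argue by induction on the cardinality. Let $\cC'$ be a component of $\cC\setminus\{\alpha\}$, and let $\gamma_0\in\cC'$ have minimal height. The set $\bigcup_{\gamma\in\cC'}\Delta_\gamma$ meets $\Delta_\alpha$, and by induction it is contained in $\gamma_0B_4^+$. By Step 1 it is contained in $\Delta'_\alpha$.

\emph{Step 3.} Let $U^+$ be the union of the $\Delta_\gamma$ over the component of $\id$ in $\Gamma^+$. Since $\id$ has minimal height, $B_1^+\subset U^+\subset B_2^+$. Define $U^-$ in the same way, with the signs $+$ and $-$ exchanged.

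Let $v\in R$ and $g^tv\in\gamma R$ with $t>0$. Then $\gamma\ne\id$. The set $\gamma^{-1}B_4^-$ has diameter less than $\rho$ and contains the point $\gamma^{-1}v^-$ of $B_2^-$. Hence $\gamma^{-1}\xi^-\in B_3^-$. Also $e^{-\hgt(\gamma)}=|(\gamma^{-1})'(\xi^-)|<1$. So $\gamma\in\Gamma^+$. As $v^+\in\Delta_\gamma\cap U^+$, the element $\gamma$ lies in the component of $\id$, and $\gamma B_3^+\subset U^+$. The other inclusion follows by reversing time.
\end{proof}

By \eqref{eq:ten}, $R$ projects injectively to $T^1M$, and we use the same letter for its image. It is a local cross-section of the flow on $\Omega$, since $U^\pm$ are open in $\Lambda$.

\subsection{Coding}

Let $\cT$ be the set of $\gamma$ such that some orbit meets $R$ and later meets $\gamma R$.

\begin{lemm}\label{lem:T}
An element $\gamma\ne\id$ lies in $\cT$ if and only if $\gamma U^+\subset U^+$ and $\gamma^{-1}U^-\subset U^-$. In that case the orbit of $v\in R$ meets $\gamma R$ if and only if $v^+\in\gamma U^+$, and it does so at a time $t\ge10$.
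\end{lemm}

\begin{proof}
The inclusions are necessary by \eqref{eq:markov}. Assume that they hold, and let $v\in R$. Then $v^-\in\gamma U^-$, so the orbit meets $\gamma R$ exactly when $v^+\in\gamma U^+$, and such vectors $v$ exist. If the meeting time were negative, $\gamma^{-1}$ would be $1/10$-Lipschitz on $U^+$. This is impossible, since it maps the subset $\gamma U^+$ onto $U^+$, which has positive diameter. We conclude by \eqref{eq:ten}.
\end{proof}

Elements of $\cT$ contract $U^+$, so the lemma shows that $\cT$ is a semigroup. Let $\cA$ be the set of elements of $\cT$ that are not products of two elements of $\cT$.

If an orbit meets $R$, $\alpha R$ and $\gamma R$ in this order, then $\alpha$ and $\alpha^{-1}\gamma$ lie in $\cT$. Conversely, if $\alpha$ and $\alpha^{-1}\gamma$ lie in $\cT$, Lemma \ref{lem:T} shows that every orbit going from $R$ to $\gamma R$ meets $\alpha R$ in between. Hence the first translate of $R$ met at a positive time by $v\in R$, if there is one, is $aR$ with $a\in\cA$, and this happens exactly when $v^+\in aU^+$. In particular the sets $aU^+$, $a\in\cA$, are disjoint, and every element of $\cT$ is a unique nonempty word in $\cA$.

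For $x\in\cA^\Z$, the limits
\[ \lim_{n\to\infty}x_0x_1\cdots x_n\xi^+\qquad\text{and}\qquad\lim_{n\to\infty}x_{-1}^{-1}\cdots x_{-n}^{-1}\xi^- \]
exist by Lemma \ref{lem:contract}. They lie in $U^+$ and $U^-$ by \eqref{eq:markov}, because $\overline{U^\pm}\subset B_3^\pm$. So they are the endpoints of a vector $v(x)\in R$. Its first return time $r(x)\ge10$ satisfies
\[ g^{r(x)}v(x)=x_0\,v(\sigma x). \]
Conversely, a vector of $R$ that meets $\Gamma R$ infinitely often in both directions of time is $v(x)$ for exactly one $x$, namely its itinerary. This proves Theorem \ref{thm:one} $(i)$. In particular, the primitive periodic orbits that meet $R$ exactly $n$ times correspond bijectively to the $\sigma$-orbits of least period $n$.

For a function $G$ on $T^1M$, we set $\wh G(x)=\int_0^{r(x)}G(g^tv(x))\,dt$. Thus $\wh 1=r$.

\begin{lemm}\label{lem:var}
If $G$ is H\"older, then $\wh G\in\cH(L,\theta)$ for some $L$ and $\theta$. Moreover $\wh G_n(x)=G(x_0\cdots x_{n-1})+O(1)$, uniformly in $x$ and $n$.
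\end{lemm}

\begin{proof}
The second assertion follows from Lemma \ref{lem:holder}.

Suppose that $x_i=y_i$ for $|i|\le n$. The orbits of $v(x)$ and $v(y)$ meet a common translate of $R$ at times at most $-10n$, and another one at times at least $10n$. By (H1), each of the foot points $z=\pi(v(x))$ and $z'=\pi(v(y))$ is within $\delta=Ce^{-10n}$ of the other geodesic. Let $z''$ be a point of the first geodesic within $\delta$ of $z'$. Since $z$ and $z'$ are the projections of $o$ on their geodesics,
\[ d(o,z'')\le d(o,z)+2\delta\qquad\text{and}\qquad d(z,z'')^2\le d(o,z'')^2-d(o,z)^2 . \]
Hence $d(z,z')\le Ce^{-5n}$. The same argument applies to $\sigma x$ and $\sigma y$. The segments defining $\wh G(x)$ and $\wh G(y)$ therefore have ends at distance $O(e^{-5n})$, and Lemma \ref{lem:holder} applies.
\end{proof}

\subsection{Orbits that avoid the cross-section}

\begin{lemm}\label{lem:complete}
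There is a finite set $E\subset\Gamma$ such that $\Gamma=E\,\cT E$. The alphabet $\cA$ has at least two elements.
\end{lemm}

\begin{proof}
By minimality, there is a finite symmetric set $E$ with $EU^+=EU^-=\Lambda$. Suppose that infinitely many distinct $\gamma_n$ lie outside $E\cT E$. We may assume that $\gamma_no\to\eta$ and $\gamma_n^{-1}o\to\xi$.

Choose $\alpha,\alpha'\in E$ with $\alpha^{-1}\eta\in U^+$ and $\alpha'\xi\in U^-$, and put $\omega_n=\alpha^{-1}\gamma_n\alpha'^{-1}$. Then $\omega_n\to\alpha^{-1}\eta$ uniformly on $U^+$, and $\omega_n^{-1}\to\alpha'\xi$ uniformly on $U^-$. By Lemma \ref{lem:T}, $\omega_n\in\cT$ for large $n$, which is a contradiction.

So $\Gamma\setminus E\cT E$ is finite, and it suffices to enlarge $E$. If $\cA$ had a single element, $\Gamma o$ would have finitely many accumulation points.
\end{proof}

For $D\ge1$, let $\Gamma_D$ be the set of $\gamma$ for which some orbit segment of $\wt\Omega$, possibly reduced to a point, starts above $\overline B(o,D)$, ends above $\overline B(\gamma o,D)$, and does not meet $\Gamma R$ in its interior.

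\begin{lemm}\label{lem:avoid}
For each $D$ there is $k$ such that, whenever $\gamma\in\Gamma_D$ is written $\alpha\omega\alpha'$ with $\alpha,\alpha'\in E$ and $\omega\in\cT$, the word $\omega$ has at most $k$ letters.
\end{lemm}

\begin{proof}
Write $\omega=a_1\cdots a_n$ and $\omega_i=a_1\cdots a_i$. Translating by $\alpha^{-1}$, we get an orbit $c$ and a segment $c_0\subset c$ whose interior misses $\Gamma R$ and whose ends are at bounded distance from $o$ and $\omega o$. Let $c_\omega$ be the orbit coded by the periodic repetition of $\omega$. It meets the sets $\omega_iR$ at times at least $10$ apart.

By (H1), $\omega_io$ is at bounded distance from $c_0$, and the rays from $\omega_io$ to the endpoints $c^+$ and $c_\omega^+$ both pass at bounded distance from $\omega o$. By (H2), and by the symmetric argument,
\[ d_o(\omega_i^{-1}c^+,\omega_i^{-1}c_\omega^+)\le Ce^{-10(n-i)},\qquad d_o(\omega_i^{-1}c^-,\omega_i^{-1}c_\omega^-)\le Ce^{-10i}. \]
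As $\omega_i^{-1}c_\omega^\pm\in B_2^\pm$, there is $j=j(D)$ such that $c^\pm\in\omega_iB_3^\pm$ for $j\le i\le n-j$.

Suppose that $n\ge2j+2$, and take $i=j+1$. Then \eqref{eq:markov} gives
\[ c^+\in\omega_ia_{i+1}B_3^+\subset\omega_iU^+\qquad\text{and}\qquad c^-\in\omega_ia_i^{-1}B_3^-\subset\omega_iU^- . \]
So $c$ meets $\omega_iR$, within distance $1$ of $\omega_io$. If $j$ was chosen large enough, this happens in the interior of $c_0$, a contradiction. Hence $n\le2j+1$.
\end{proof}

\section{The induced potential}\label{sec:induced}

We now fix a potential with $P(F)=0$, and we set
\[ f=\wh F,\qquad Z_n(s)=\sum_{\sigma^nx=x}e^{f_n(x)-sr_n(x)} . \]
For $s\in[0,1]$, the functions $f-sr$ lie in a single class $\cH(L,\theta)$.

\subsection{The Gibbs measure as a suspension}

By Lemmas \ref{lem:holder}, \ref{lem:var} and \ref{lem:complete}, every H\"older function $G$ satisfies
\begin{equation}\label{eq:poincare}
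\sum_{\gamma\in\Gamma}e^{G(\gamma)}\asymp\sum_{\omega\in\cT}e^{G(\omega)}\asymp\sum_{n\ge1}\ \sum_{\sigma^nx=x}e^{\wh G_n(x)} .
\end{equation}
The constants are uniform for $G=F-s$ with $s\in[0,1]$.

\begin{lemm}\label{lem:lambda}
The function $f$ is summable. The function $\lambda(s)=\lambda_{f-sr}$ is continuous, convex and decreasing on $[0,1]$, with $\lambda(0)\le1$. We have
\begin{equation}\label{eq:Q}
\sum_{\gamma\in\Gamma}w(\gamma)e^{-s|\gamma|}\asymp\frac1{1-\lambda(s)}\qquad(0\le s\le1).
\end{equation}
In particular, $F$ is recurrent if and only if $\lambda(0)=1$.
\end{lemm}

\begin{proof}
For $s>0$, \eqref{eq:poincare} gives $\sum_nZ_n(s)<+\infty$. So $f-sr$ is summable. By Proposition \ref{prop:shift} $(a)$, $Z_n(s)\asymp\lambda(s)^n$ uniformly in $n$ and $s$, and hence $\lambda(s)<1$.

Thus $Z_n(s)\le C$, and $Z_n(0)\le C$ by monotone convergence. It follows that $f$ is summable, that $\lambda(0)\le1$, and that $Z_n(s)\asymp\lambda(s)^n$ on all of $[0,1]$. So $\lambda$ is the uniform limit of the continuous log-convex functions $Z_n^{1/n}$. It is decreasing because $r\ge10$. Summing over $n$ gives \eqref{eq:Q}.
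\end{proof}

We write $\nu=\nu_f$. By Proposition \ref{prop:shift} $(c)$, there is $\vartheta_f<1$ such that
\begin{equation}\label{eq:small}
w(p)\le\vartheta_f^n\qquad\text{if the primitive orbit $p$ meets $R$ exactly $n\ge1$ times.}
\end{equation}

\begin{lemm}\label{lem:susp}
If $F$ is recurrent, there is $c>0$ such that $\int G\,dm_F=c\int\wh G\,d\nu$ for every Borel function $G\ge0$.
\end{lemm}

\begin{proof}
By (G1), the restriction of $J_F$ to $U^-\times U^+$ is a finite nonzero measure on $R$. By conservativity it is carried by $v(\cA^\Z)$, and since $J_F$ is $\Gamma$-invariant it defines a $\sigma$-invariant measure $\nu'$ on $\cA^\Z$.

For $\omega\in\cT$, the set $\omega U^+$ lies in the shadow of $B(\omega o,2)$, by (H1). By (G1), (G2), Proposition \ref{prop:shift} $(a)$ and the equality $\lambda(0)=1$,
\[ \nu'[\omega]=J_F(U^-\times\omega U^+)\le Cw(\omega)\le C'\nu[\omega]. \]
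So $\nu'$ is absolutely continuous with respect to the ergodic measure $\nu$, and it is a multiple of $\nu$.

The map $(x,t)\mapsto g^tv(x)$ sends $\{0\le t<r(x)\}$ injectively onto an invariant subset of $T^1M$. On this subset, $m_F$ is a multiple of the image of $\nu'\otimes dt$. The subset has full measure by (G3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:one}]
If $F$ is not recurrent, $m_F$ is infinite by (G3). If $F$ is recurrent, let $\bar a$ be the constant sequence with value $a$. Lemma \ref{lem:susp} and Proposition \ref{prop:shift} $(a)$ give
\[ \|m_F\|\asymp\int r\,d\nu\asymp\sum_{a\in\cA}r(\bar a)e^{f(\bar a)} . \]
The last sum is $\sum l(p)w(p)$ over the primitive orbits that meet $R$ once.
\end{proof}

\subsection{Cutting a first return into pieces}

The time that a first return spends in a given compact set need not be bounded. We show here that it has an exponential moment, by an argument in the spirit of Khas'minskii's lemma.

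Fix $D\ge3$. For $a\in\cA$, let $c_a$ be the geodesic segment from $\pi(v(\bar a))$ to $a\pi(v(\bar a))$. Let $\nn(a)$ be the number of $\gamma$ such that $c_a$ meets $\overline B(\gamma o,D)$.

An \emph{excursion} is a nontrivial segment of a geodesic with endpoints in $\Lambda$, which has its ends in $\Gamma\overline B(o,D)$ and its interior outside this set. Let $\cE$ be the set of $e\in\Gamma$ such that some excursion goes from $\overline B(o,D)$ to $\overline B(eo,D)$. Clearly $\cE\subset\Gamma_D$.

A \emph{gauge} is a function $\Phi$ on $\Gamma$ of one of two types: $\gamma\mapsto\psi(\gamma)$ with $\psi\ge0$ H\"older, or $\Phi_T(\gamma)=\min(|\gamma|,T)$ with $T\ge1$. The constants below may depend on $\psi$ but not on $T$. We let
\[ A(\Phi),\qquad V(\Phi),\qquad X(\Phi) \]
be the sums of $(1+\Phi(\gamma))w(\gamma)$ over $\cA$, $\Gamma_D$ and $\cE$ respectively. By Lemma \ref{lem:lambda}, $A(0)<+\infty$.

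\begin{prop}\label{prop:cut}
There is $\varepsilon>0$ such that every gauge satisfies $V(\Phi)\le CA(\Phi)$ and
\[ A(\Phi)\ \asymp\ \sum_{a\in\cA}(1+\Phi(a))\,e^{\varepsilon\nn(a)}w(a)\ \asymp\ 1+X(\Phi). \]
\end{prop}

\begin{proof}
Call a factorization $\gamma=\gamma_0\cdots\gamma_j$ a \emph{cut} if some geodesic contains points $z_0,\dots,z_{j+1}$, in this order, with $d(z_i,\gamma_0\cdots\gamma_{i-1}o)\le D$ for all $i$. For a cut, Lemma \ref{lem:holder} gives
\begin{equation}\label{eq:cut}
w(\gamma)\le C_2^{j+1}\prod_iw(\gamma_i),\qquad1+\Phi(\gamma)\le C\sum_i(1+\Phi(\gamma_i)),
\end{equation}
where $C_2$ does not depend on $\Phi$.

The factorization of a word into letters is a cut. So Lemmas \ref{lem:complete} and \ref{lem:avoid} give
\[ X(\Phi)\le V(\Phi)\le C\sum_{n\le k}nC_2^nA(0)^{n-1}A(\Phi)\le C'A(\Phi). \]
In particular $V(0)<+\infty$.

Next, choose $j$ of the $\nn(a)$ balls met by $c_a$, choose a point of $c_a$ in each, and order the balls accordingly. This gives a cut $a=\gamma_0\cdots\gamma_j$. Each $\gamma_i$ lies in $\Gamma_D$, because the orbit above $c_a$ meets $\Gamma R$ only at its ends. The tuple $(\gamma_i)$ determines both $a$ and the chosen balls. By \eqref{eq:cut},
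\[ \sum_a\binom{\nn(a)}j(1+\Phi(a))w(a)\le C(j+1)C_2^{j+1}V(0)^jV(\Phi). \]
Multiply by $(e^\varepsilon-1)^j$ and sum over $j\ge0$. If $(e^\varepsilon-1)C_2V(0)<1$, we obtain the first comparison.

It remains to bound $A(\Phi)$ by $C(1+X(\Phi))$. The segment $c_a$ consists of at most $\nn(a)$ excursions and of a part of length at most $2D\nn(a)$ inside $\Gamma\overline B(o,D)$, above which $\psi$ is bounded. Each excursion gives a cut $a=\gamma_0e\gamma_2$, with $e\in\cE$ and $\gamma_0,\gamma_2\in\Gamma_D$. This cut determines $a$. It also determines the excursion, which starts where $c_a$ leaves the convex set $\overline B(\gamma_0o,D)$. Since $\Phi(a)\le C\nn(a)+\sum\Phi(e)$, the sum being over the excursions of $c_a$, we get
\[ \sum_a\Phi(a)w(a)\le C\sum_a\nn(a)w(a)+C_2^3V(0)^2X(\Phi). \]
The first sum on the right is finite, by the first comparison with $\Phi=0$.
\end{proof}

From now on $D$ is so large that $\W$, and the support of the clock if there is one, lie above the image of $B(o,D-2)$ in $M$.

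\begin{lemm}\label{lem:miss}
For $\psi\ge0$ H\"older, the sum of $w(p)(1+\int_p\psi)$ over the orbits $p\in\cP'_\W$ that do not meet $R$ is at most $CA(\psi)$.
\end{lemm}

\begin{proof}
Lift a vector of $p\cap\W$ to a vector $v$ above $B(o,D)$, and choose $\gamma_p$ with $g^{l(p)}v=\gamma_pv$. Then $\gamma_p\in\Gamma_D$. The map $p\mapsto\gamma_p$ is injective, since the axis of $\gamma_p$ is a lift of $p$. By Lemma \ref{lem:holder}, the sum is at most $CV(\psi)$.
\end{proof}

\section{Mass of Gibbs measures from periodic orbits}\label{sec:kac}

In this section we prove Theorem \ref{thm:kac} and Corollary \ref{cor:PS}. By topological transitivity, the open set $\cO=\{\varphi>c\}\cap\bigcup_tg^t\W$ meets $\Omega$ for some $c>0$. We build $R$ in $\cO$. Then every orbit meeting $R$ meets $\W$, and $\wh\varphi\ge c_0$ for some $c_0>0$.

If $F$ is recurrent, Lemma \ref{lem:susp} and Proposition \ref{prop:shift} $(a)$ show that $\psi$ is $m_F$-integrable if and only if $A(\psi)<+\infty$. So Theorem \ref{thm:kac} follows from Lemma \ref{lem:inf} and Proposition \ref{prop:linear} below.

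\subsection{Divergence is detected at a bounded level}

\begin{lemm}\label{lem:inf}
There is $N_0$, independent of $F$ and $\psi$, such that $A(\psi)=+\infty$ implies $S_\psi(N_0)=+\infty$.
\end{lemm}

\begin{proof}
Write each $e\in\cE$ as $\alpha\omega_e\alpha'$ with $\alpha,\alpha'\in E$ and $\omega_e\in\cT$. The word $\omega_e$ codes the $j_e$-th iterate of a primitive orbit $p_e\in\cP'_\W$.

One period of this iterate lifts to a segment whose ends are at bounded distance from those of an excursion. By (H1), it stays within distance $1$ of the excursion, hence away from the support of $\varphi$, except during a bounded time. Therefore $j_e\int_{p_e}\varphi\le N_0$, where $N_0$ depends only on $R$, $E$, $D$ and $\varphi$.

As $\wh\varphi\ge c_0$, the word $\omega_e$ has at most $N_0/c_0$ letters. So $j_e$ is bounded, and $e\mapsto p_e$ has fibres of bounded cardinality. By Lemma \ref{lem:holder} and \eqref{eq:small},
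\[ \psi(e)w(e)\le Cw(p_e)\int_{p_e}\psi+Cw(e). \]
Summing over $e$ gives $X(\psi)\le CS_\psi(N_0)+CV(0)$, and Proposition \ref{prop:cut} concludes.
\end{proof}

\subsection{Convergence implies linear growth}

\begin{prop}\label{prop:linear}
Assume that $A(\psi)<+\infty$. If $\lambda(0)<1$, then $S_\psi$ is bounded. If $\lambda(0)=1$, then $S_\psi(N)=N\nu(\wh\psi)/\nu(\wh\varphi)+O(1)$.
\end{prop}

\begin{proof}
Consider the positive measure
\[ \mu=\sum_{n\ge1}\ \sum_{\sigma^nx=x}\wh\psi(x)e^{f_n(x)}\delta_{\wh\varphi_n(x)}=\sum_{p\cap R\ne\emptyset}\ \sum_{j\ge1}\Big(\int_p\psi\Big)w(p)^j\,\delta_{j\int_p\varphi}, \]
where $p$ is primitive. Its Laplace transform is $\sum_nY_n(u)$, with
\[ Y_n(u)=\sum_{\sigma^nx=x}\wh\psi(x)e^{f_n(x)-u\wh\varphi_n(x)} . \]
By Proposition \ref{prop:shift} $(b)$, $Y_n(0)\le C\lambda(0)^n$. By \eqref{eq:small}, the terms with $j\ge2$ have total mass at most $C\sum_n\vartheta_f^nY_n(0)<+\infty$. Together with Lemma \ref{lem:miss}, this gives
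\begin{equation}\label{eq:Smu}
S_\psi(N)=\mu[0,N]+O(1).
\end{equation}
If $\lambda(0)<1$, then $\mu$ is finite and we are done.

Assume that $\lambda(0)=1$. The Laplace transform converges for $\operatorname{Re}u>0$, because $\wh\varphi\ge c_0$. On the cylinder $[a]$ we have $\wh\varphi\le C\nn(a)$. So Proposition \ref{prop:cut} gives $\varepsilon'>0$ such that
\[ \sum_a\sup_{[a]}\,(1+\wh\psi)\,e^{f+\varepsilon'\wh\varphi}<+\infty . \]
Consequently the $Y_n$ are holomorphic for $|u|<\varepsilon'$. By Proposition \ref{prop:shift} $(d)$, the function $\ell(u)=\lambda_{f-u\wh\varphi}$ extends holomorphically near $0$, with $\ell(0)=1$ and $\ell'(0)=-\nu(\wh\varphi)\ne0$. For small real $u$, the numbers $y(u)=\nu_{f-u\wh\varphi}(\wh\psi)$ are bounded by $(a)$, and $(b)$ gives
\begin{equation}\label{eq:Y}
Y_n(u)=\ell(u)^n\big(y(u)+O(\vartheta^n)\big)
\end{equation}
uniformly in $u$.

We now pass to complex $u$. Put $\Xi_n=Y_{n+1}-\ell Y_n$. For small $\eta>0$, let $b_\eta$ be the maximum of $|\ell|$ on the disc $|u|\le\eta$, so that $b_\eta\to1$ as $\eta\to0$. Since $|Y_n(u)|\le Y_n(\operatorname{Re}u)$, \eqref{eq:Y} gives
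\[ |\Xi_n|\le Cb_\eta^n\ \text{ on this disc},\qquad|\Xi_n|\le Cb_\eta^n\vartheta^n\ \text{ on }[-\eta,\eta]. \]
Apply the two-constants theorem in the upper and lower half-discs. Seen from a point with $|u|\le\eta/2$, the diameter has harmonic measure at least an absolute constant $c_1>0$. Hence $|\Xi_n(u)|\le C(b_\eta\vartheta^{c_1})^n$ for $|u|\le\eta/2$.

Fix $\eta$ so small that $b_\eta\vartheta^{c_1}<1$. Then $Y_1+\sum_n\Xi_n$ is holomorphic near $0$, and its value at $0$ is $\lim_nY_n(0)=\nu(\wh\psi)$. For small $u$ with $\operatorname{Re}u>0$,
\[ (1-\ell(u))\,\wh\mu(u)=Y_1(u)+\sum_{n\ge1}\Xi_n(u). \]
Therefore $\wh\mu(u)-\nu(\wh\psi)/(u\,\nu(\wh\varphi))$ extends holomorphically near $0$. Lemma \ref{lem:tauber} and \eqref{eq:Smu} finish the proof.
\end{proof}

In the recurrent case, Lemma \ref{lem:susp} gives $\nu(\wh\psi)/\nu(\wh\varphi)=\int\psi\,dm_F/\int\varphi\,dm_F$. Theorem \ref{thm:kac} is proved.

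\subsection{Proof of Corollary \ref{cor:PS}}

In this paragraph $\Gamma$ is the original group, and $\W$ is the image of $\wt\W$. The set $\cG$ is open and relatively compact.

Take continuous compactly supported functions $0\le\chi_-\le\mathbf 1_\cG\le\chi_+$ on the space of geodesics. Multiply them by a bump function of integral $1$ in the time variable of the Hopf coordinates. Approximate the first product from below and the second from above by nonnegative compactly supported Lipschitz functions, and sum these over $\Gamma$. By unfolding, we obtain clocks $\varphi_\pm$ such that
\[ \int_p\varphi_-\le n_{\wt\W}(p)\le\int_p\varphi_+\qquad\text{for every primitive }p . \]
We can make $\int\varphi_-\,dm_F$ as close as we wish to $J_F(\cG)$, and $\int\varphi_+\,dm_F$ as close as we wish to $J_F(\overline\cG)$.

Let $S^\pm$ be the function $S_1$ associated with $\varphi_\pm$. Then $S^+\le S\le S^-$. If $m_F$ is finite, Theorem \ref{thm:kac} $(i)$ gives the stated bounds.

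If $m_F$ is infinite, fix one choice of $\varphi_+$, independent of $F$. Either $S^+(N_0)=+\infty$, and then $S(N_0)=+\infty$, or $S^+$ is bounded. In the second case $F$ is not recurrent and $\sum_{p\in\cP'_\W}l(p)w(p)<+\infty$, so $S$ is bounded too. \qed

\section{Finiteness of Gibbs measures from Mertens sums}\label{sec:mertens}

In this section we prove Theorem \ref{thm:mertens}, with $R$ built inside $\W$. All the quantities in the statement will be compared with $1-\lambda(1/T)$.

The function $1-\lambda$ is concave and nonnegative on $[0,1]$. Hence $(1-\lambda(s))/s$ is nonincreasing, and
\begin{equation}\label{eq:double}
1-\lambda(s)\le2\,(1-\lambda(s/2)).
\end{equation}

\subsection{Comparison with the Poincar\'e series}

Let $\wh\Theta(s)=\sum_{p\in\cP'_\W}w(p)e^{-sl(p)}$.

\begin{lemm}\label{lem:zeta}
The function $\wh\Theta(s)+\log(1-\lambda(s))$ extends continuously to $[0,1]$. Moreover $\Theta(T)=-\log(1-\lambda(1/T))+O(1)$ for $T\ge1$.
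\end{lemm}

\begin{proof}
For $s>0$ we have
\[ \sum_{n\ge1}\frac{Z_n(s)}n=\sum_{p\cap R\ne\emptyset}\ \sum_{j\ge1}\frac1j\,w(p)^je^{-jsl(p)} . \]
On the left, $Z_n(s)=\lambda(s)^n+O(\vartheta^n)$ uniformly on $[0,1]$, by Proposition \ref{prop:shift} $(b)$. On the right, the terms with $j\ge2$ form a series that converges uniformly on $[0,1]$, by \eqref{eq:small} and the bound $Z_n(0)\le C$. The same is true of the terms of $\wh\Theta$ given by orbits that miss $R$, by Lemma \ref{lem:miss} with $\psi=0$. This proves the first assertion.

With \eqref{eq:double}, it implies
\begin{equation}\label{eq:cheb}
\frac s2\sum_{p\in\cP'_\W}l(p)w(p)e^{-sl(p)}\le\wh\Theta(s/2)-\wh\Theta(s)\le C .
\end{equation}
Since $|\mathbf 1_{t\le1}-e^{-t}|\le e\,t\,e^{-t}$ for $t\ge0$, we deduce that $\Theta(T)=\wh\Theta(1/T)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mertens} $(i)$]
Let $Q(T)$ be the truncated sum in the statement, and let $\wh Q(s)=\sum_\gamma e^{\int_x^{\gamma x}(\wt F-s)}$. By Lemma \ref{lem:holder} and \eqref{eq:Q}, $\wh Q(s)\asymp1/(1-\lambda(s))$. So $\wh Q(s/2)\le C\wh Q(s)$ by \eqref{eq:double}.

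Clearly $Q(T)\le e\,\wh Q(1/T)$. Conversely, for $T\ge b\ge1$,
\[ \wh Q(b/T)\le Q(T)+e^{-b/2}\,\wh Q\big(b/(2T)\big)\le Q(T)+Ce^{-b/2}\,\wh Q(b/T). \]
Fixing $b$ large, we get $Q(T)\ge\frac12\wh Q(b/T)\ge C^{-1}\wh Q(1/T)$. Hence $Q(T)\asymp1/(1-\lambda(1/T))$, and Lemma \ref{lem:zeta} applies.
\end{proof}

\subsection{Comparison with the wandering rate}

The quantity $m_F(\W_T)$ is the wandering rate of infinite ergodic theory \cite{Aar}. The next lemma and Lemma \ref{lem:zeta} prove Theorem \ref{thm:mertens} $(ii)$. The last comparison in the lemma is a quantitative form of \cite[Theorem 3]{PS}.

\begin{lemm}\label{lem:wander}
If $F$ is recurrent, then for $T\ge1$,
\[ T\big(1-\lambda(1/T)\big)\ \asymp\ m_F(\W_T)\ \asymp\ A(\Phi_T)\ \asymp\ 1+\sum_{e\in\cE}\min(|e|,T)\,w(e). \]
\end{lemm}

\begin{proof}
On $[a]$ we have $r\ge10$ and $|r-|a||\le2$. For $0<s\le1$, Proposition \ref{prop:shift} $(d)$ and $(a)$ give
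\[ -\lambda'(s)=\lambda(s)\,\nu_{f-sr}(r)\asymp\sum_a|a|\,w(a)e^{-s|a|} . \]
Integrating from $0$ to $1/T$, we find
\[ 1-\lambda(1/T)\asymp\sum_aw(a)\big(1-e^{-|a|/T}\big)\asymp A(\Phi_T)/T . \]

By Lemma \ref{lem:susp}, $m_F(\W_T)$ is a constant times the $\nu$-integral of the length $\tau(x)$ of the set $\{0\le t<r(x):g^tv(x)\in\W_T\}$. Since $R\subset\W$, we have $\tau(x)\ge\min(r(x),T)$.

For $x\in[a]$, the orbit segment of $v(x)$ up to time $r(x)$ stays within distance $2$ of $c_a$. Its visits to $\W$ are therefore covered by $\nn(a)$ time intervals of length at most $2D$. Hence
\[ \tau(x)\le\min\big(r(x),\,T+\nn(a)(T+2D)\big)\le C\,\nn(a)\,\Phi_T(a). \]
Proposition \ref{prop:cut} now gives $m_F(\W_T)\asymp A(\Phi_T)$, as well as the last comparison.
\end{proof}

\subsection{Existence of the limit}

Let $m_*\in\,]0,+\infty]$ be the limit of $(1-\lambda(s))/s$ as $s\to0$. If $F$ is not recurrent, both $m_*$ and $\|m_F\|$ are infinite. If $F$ is recurrent, letting $T\to+\infty$ in Lemma \ref{lem:wander} gives $m_*\asymp\sum_a|a|w(a)\asymp\|m_F\|$. So $m_*$ is finite if and only if $m_F$ is finite.

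If $m_*=+\infty$, Lemma \ref{lem:zeta} shows that $\Theta(T)-\log T\to-\infty$.

If $m_*<+\infty$, the same lemma shows that $\wh\Theta(s)+\log s$ has a finite limit at $0$. Thus $\wh\Theta(s)-\wh\Theta(bs)\to\log b$ for each $b>0$. As $\wh\Theta$ is convex, it follows that $-s\,\wh\Theta'(s)\to1$. By Karamata's Tauberian theorem \cite[Chapter I]{Kor}, the function
\[ B(T)=\sum_{p\in\cP'_\W,\ l(p)\le T}l(p)w(p) \]
is asymptotic to $T$. The function $k(t)=(\mathbf 1_{t\le1}-e^{-t})/t$ is bounded, piecewise continuous and exponentially decaying. Therefore
\[ \Theta(T)-\wh\Theta(1/T)=\frac1T\int_0^\infty k(t/T)\,dB(t)\longrightarrow\int_0^\infty k(t)\,dt . \]
So $\Theta(T)-\log T$ has a finite limit. Theorem \ref{thm:mertens} is proved. \qed

\section{Applications}\label{sec:appl}

\subsection{Finiteness is determined by the length spectrum}

Let $M$ be a geometrically finite manifold. All closed geodesics meet a fixed compact set \cite{Bowd}, so we can choose $\W$ such that $\cP'_\W$ contains every primitive periodic orbit. The critical exponent $\delta=P(0)$ is the exponential growth rate of these orbits \cite[Theorem 1.1]{PPS}. By Theorem \ref{thm:mertens}, the Bowen--Margulis measure is finite if and only if
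\[ \sum_{l(p)\le T}e^{-\delta l(p)}-\log T \]
is bounded, and it is conservative if and only if $\sum_pe^{-\delta l(p)}=+\infty$. Both properties therefore depend only on the unmarked length spectrum, counted with multiplicity.

\subsection{The error term in the Kac formula}

Let $M$ be a convex cocompact Schottky surface. Points of $\Lambda$ are infinite reduced words in the generators. The pairs with different first letters form a compact open subset of $\Lambda^2$, and the number of lifts of $p$ in this subset is the cyclic word length of $p$.

Extend the indicator function of this subset to a nonnegative compactly supported smooth function on the space of geodesics. Multiply it by a smooth bump function of integral $1$ in time, and sum over $\Gamma$. We get a clock for which every $\int_p\varphi$ is an integer. Then $S_1$ is constant between consecutive integers. So the term $O(1)$ in Theorem \ref{thm:kac} cannot be replaced by a constant plus $o(1)$.

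\subsection{Proof of Theorem \ref{thm:opt}}

We normalize the cusp so that its stabilizer is generated by $\varpi(z)=z+1$ in the upper half-plane. Let $y$ be the Lipschitz function on $M$ equal to $\log\operatorname{Im}z$ on the embedded cusp $\{\operatorname{Im}z>1\}/\langle\varpi\rangle$, and to $0$ elsewhere. Take a sequence with $T_1\ge1$ and $T_{k+1}\ge2T_k$, to be chosen later, and set
\[ q(y)=\sum_{k\ge1}T_k^{-2}e^{-y/T_k},\qquad b=\frac12\Big(\frac{q'}q-1\Big),\qquad F_0=b\circ y\circ\pi . \]
Since $|q'|\le q$ and $|q''|\le q$, the potential $F_0$ is bounded and Lipschitz.

For $n\ne0$, the segment from $i$ to $i+n$ has length $2\log|n|+O(1)$. Its height at distance $t$ from its top is $\log|n|+O(1)-\log\cosh t$. Hence $F_0(\varpi^n)=2\int_0^{\log|n|}b+O(1)$, that is,
\begin{equation}\label{eq:parab}
e^{F_0(\varpi^n)}\asymp q(\log|n|)/|n| .
\end{equation}
These numbers are summable over $n$, since $\int q=\sum_kT_k^{-1}$. They are no longer summable after multiplication by $e^{s|\varpi^n|}$, for any $s>0$.

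Take $D$ so large that the image of $B(o,D)$ contains $\{y\le1\}$. Every excursion then stays in one horoball and has its ends at bounded height. Conversely, for large $|n|$, the segment from $i$ to $i+n$ is an excursion up to pieces of bounded length. So there is a finite set $E'$ such that
\begin{equation}\label{eq:exc}
\cE\subset E'\langle\varpi\rangle E',\qquad\text{and}\qquad\varpi^n\in E'\cE E'\ \text{ for all large }|n| .
\end{equation}
Let $\varphi$ be a Lipschitz clock equal to $1$ above the image of $B(o,D+1)$, and let $F_u=F_0-u\varphi$. The estimate \eqref{eq:parab} also holds for $F_u$, with constants depending on $u$. Hence $P(F_u)\ge0$ for all $u$.

We claim that $\sum_\gamma e^{F_u(\gamma)}<+\infty$ for large $u$. Cut $[o,\gamma o]$ into successive pieces, each one ending at the first visit to $\Gamma\overline B(o,D)$ that occurs at least one unit of time after its start. The last piece may be shorter. After enlarging $E'$, this gives a cut $\gamma=\gamma_0\cdots\gamma_j$ with all $\gamma_i\in E'\langle\varpi\rangle E'$ and $\varphi(\gamma)\ge j$. By \eqref{eq:cut} applied to $F_0$ and by \eqref{eq:parab}, the series is at most $\sum_je^{-uj}C^{j+1}$, with $C$ independent of $u\ge0$. The claim follows.

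Let $u_*$ be the infimum of the $u$ for which the series converges. It is finite, because for very negative $u$ some closed geodesic has positive $F_u$-period. For $u>u_*$, \eqref{eq:poincare} shows that $\wh F_u$ is summable with $\lambda_{\wh F_u}<1$. As in Lemma \ref{lem:lambda}, monotone convergence shows that $\wh F_{u_*}$ is summable with $\lambda_{\wh F_{u_*}}\le1$. Since $r\ge10$, \eqref{eq:poincare} then gives $P(F_{u_*})\le0$, so $P(F_{u_*})=0$.

By Propositions \ref{prop:cut} and \ref{prop:shift} $(d)$, the function $u\mapsto\lambda_{\wh F_u}$ is defined and continuous near $u_*$. If its value at $u_*$ were less than $1$, the series would converge for some $u<u_*$. So this value is $1$, and $F=F_{u_*}$ is recurrent.

Lemma \ref{lem:wander}, \eqref{eq:parab} and \eqref{eq:exc} now give
\[ m_F(\W_T)\asymp1+\int_0^\infty\min(y,T)\,q(y)\,dy=1+\sum_k\big(1-e^{-T/T_k}\big)\asymp1+\#\{k:T_k\le T\}. \]
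So $m_F$ is infinite, and by Theorem \ref{thm:mertens} $(ii)$,
\[ \Theta(T)=\log T-\log\big(1+\#\{k:T_k\le T\}\big)+O(1). \]
It remains to choose $(T_k)$ so sparse that $\log(1+\#\{k:T_k\le T\})=o(\epsilon(T))$. \qed

\end{document}
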